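# Scalar fields, ordinary matter, and traversable wormholes with ordinary ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** A massless scalar field with curvature coupling $\xi>0$ supports the static traversable wormholes of Barceló and Visser, but the effective Newton constant is negative at one of their two ends. Butcher proved that in spherical symmetry no addition of non-exotic matter can repair this. We show that the repair becomes possible once global spherical symmetry is given up, and we determine exactly when. With matter obeying the weak and strong energy conditions, the massless theory has smooth static wormholes with a positive Newton constant at every end if and only if $0<\xi<3/16$. The non-existence half of this statement assumes no spatial symmetry. We also find the sharp lower bound on the trans-Planckian field values that such wormholes require. For $0<\xi<27/160$, which includes conformal coupling, the matter can obey the dominant energy condition as well. Finally, a non-negative potential acting only beyond the critical field value gives wormholes of this kind for every $\xi>0$. In all of these solutions the region of reversed gravity is spatially bounded.

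## 1 Introduction

It is widely thought that a classical scalar field can hold a wormhole open only if gravity is repulsive at one of its ends. Consider the action

$$
S=\int d^4x\sqrt{-g}\left(\tfrac12F R-\tfrac12(\nabla\phi)^2-V(\phi)\right)+S_{\rm matter},
\qquad F=\kappa-\xi\phi^2, \tag{1}
$$

where $\kappa=1/(8\pi G_N)$ and the matter does not couple directly to $\phi$. The effective Newton constant is $1/(8\pi F)$. For $\xi>0$ the field can violate the averaged null energy condition, and so escape topological censorship [1]. Barceló and Visser [2,3] used this to obtain static traversable wormholes with $V=0$ for every $\xi>0$. The conformally coupled case goes back to Bronnikov [4], and a recent treatment is [5]. In all of these solutions $F$ changes sign, and one entire asymptotic region has $F<0$.

Barceló and Visser suggested that shells of matter could remove this defect. Later work pointed the other way. Bronnikov and Starobinsky [6] showed that there are no wormholes if $F$ is everywhere positive. Butcher [7] then allowed $F$ to have either sign in the interior. He proved that a static, spherically symmetric wormhole with $F>0$ at both ends needs additional matter violating the null energy condition, for any $\xi$ and any $V$. He also argued that less symmetric wormholes were unlikely to do better, and proposed a way of extending the theorem to them. The thin-shell wormholes with non-exotic matter in [8,9] do not bear on this question. Those of [8] are not asymptotically flat, and those of [9] that obey the weak energy condition have no region with $F>0$.

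In this paper we show that Butcher's theorem does not extend to general static geometries, and we find the statement that replaces it. By a *wormhole with $k$ ordinary ends*, $k\ge2$, we mean a smooth solution on $\mathbb R\times\Sigma$ with

$$
ds^2=-A^2dt^2+h_{ij}dx^idx^j,\qquad A>0,
$$

where $A$, $h$ and $\phi$ are independent of $t$. The manifold $\Sigma$ is connected and has no boundary. Outside a compact set it consists of $k$ copies of $\mathbb R^3$ minus a ball. In each of them $h_{ij}-\delta_{ij}$, $A-A_\infty$ and $\phi-\phi_\infty$ are $O(|x|^{-\tau})$, with first derivatives $O(|x|^{-1-\tau})$, for some $\tau>0$. We require $A_\infty>0$ and $F(\phi_\infty)>0$ at every end.

The weak, strong and dominant energy conditions (WEC, SEC, DEC) will always refer to the additional matter. Define, for $\xi>0$ and for $0<\xi<3/16$ respectively,

$$
\phi_c=\sqrt{\kappa/\xi},\qquad \phi_*=\frac{\phi_c}{\sqrt{1-16\xi/3}} . \tag{2}
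$$

We shall prove the following.

**(A)** Let $V=0$ and $0<\xi<3/16$. For every $k\geq 2$ there are wormholes with $k$ ordinary ends whose matter has compact spatial support and obeys the WEC and SEC. Among them, $\sup|\phi|$ comes arbitrarily close to $\phi_*$. If $\xi<27/160$, some of them obey the DEC as well.

**(B)** Conversely, suppose that $V=0$ and that a wormhole with ordinary ends has matter obeying the WEC and SEC. Then $0<\xi<3/16$ and $\sup|\phi|\ge\phi_*$. If the DEC also holds, then $\xi<6/35$.

**(C)** Let $\xi>0$, $|\phi_\infty|<\phi_c$ and $k\geq2$ be arbitrary. There is a smooth potential $V\ge0$, vanishing on a neighbourhood of $[-\phi_c,\phi_c]$, that admits a wormhole with $k$ ordinary ends and $\phi\to\phi_\infty$ at each of them. Its matter has compact spatial support and obeys the WEC, SEC and DEC.

The construction uses a shell in the region $F<0$ that cancels both the mass and the scalar charge of a Barceló–Visser mouth. Beyond the shell space is then exactly flat, and several mouths can be placed in one flat torus. This way of inserting spherical regions in a homogeneous space is borrowed from the Einstein–Straus model [10]. Wormholes without spherical symmetry were considered early on, with exotic matter, by Visser [11].

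In the next section we derive two flux identities and use them to prove (B). In section 3 we obtain the spherically symmetric pieces of the construction. In section 4 we assemble them and prove (A) and (C). Section 5 summarizes the different cases and discusses their physical limitations.

## 2 Scalar fields and static matter

### 2.1 Field equations

With signature $(-+++)$, and writing $T_{\mu\nu}$ for the stress-energy tensor of the matter, the field equations are

$$
FG_{\mu\nu}=T_{\mu\nu}+\nabla_\mu\phi\nabla_\nu\phi-g_{\mu\nu}\left[\tfrac12(\nabla\phi)^2+V\right]+\nabla_\mu\nabla_\nu F-g_{\mu\nu}\Box F, \tag{3}
$$

$$
\Box\phi=\xi R\phi+V_\phi . \tag{4}
$$

Together they imply $\nabla^\mu T_{\mu\nu}=0$. Let $\rho$ be the density seen by static observers, $p_i$ the principal pressures, and $p$ their mean. The WEC is $\rho\geq0$, $\rho+p_i\geq0$. The SEC is $\rho+3p\geq0$, $\rho+p_i\geq0$. The DEC is $|p_i|\leq\rho$.

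We shall use three functions of $\phi$, the last two being defined where $W>0$:

$$
W=F+6\xi^2\phi^2,\qquad w=\sqrt{2W/3},\qquad \theta=\frac{2\xi\phi}{3w}. \tag{5}
$$

Up to a constant factor, $\theta$ is the usual scalar–matter coupling of the Einstein frame [12]. For $\xi>0$,

$$
\frac1{\theta^{2}}=9-\frac{3}{2\xi}\left(1-\frac{\phi_c^2}{\phi^2}\right). \tag{6}
$$

Thus $\theta(\phi_c)=1/3$, and $\theta$ increases with $\phi$. For $\xi\le1/6$ it is unbounded. In general:

* it reaches the value $1$ if and only if $\xi<3/16$, and it does so at $\phi=\phi_*$;
* it reaches the value $2$ if and only if $\xi<6/35$;
* it reaches the value $3$ if and only if $\xi<27/160$.

### 2.2 Two flux identities

Let $D$ and $\Delta$ be the covariant derivative and Laplacian of $h$. On static functions, $\Box f=A^{-1}D\cdot(A\,Df)$. The time component of the trace-reversed form of (3) is

$$
F\frac{\Delta A}{A}=\frac{\rho+3p}{2}-V-\frac{DA\cdot DF}{A}-\frac12\Box F ,
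$$

that is,

$$
D\cdot(2F\,DA+A\,DF)=A(\rho+3p-2V). \tag{7}
$$

The trace of (3), with $\Box\phi$ eliminated by (4), gives

$$
WR=\rho-3p+4V-6\xi\phi V_\phi+(1-6\xi)(\nabla\phi)^2 .
$$

Now $w\xi\phi=\theta W$ and $w_\phi=-(1-6\xi)\theta$. The gradient terms therefore cancel in $w\Box\phi+w_\phi(\nabla\phi)^2$, leaving

$$
D\cdot(Aw\,D\phi)=A\left[\theta(\rho-3p+4V)+\frac{2FV_\phi}{3w}\right]. \tag{8}
$$

These are the familiar Gauss laws for the Komar mass and the scalar charge. They are written here in a form that stays regular at $F=0$.

### 2.3 Couplings and field values that admit no wormhole

We now prove (B). Let $V=0$, and suppose we have a wormhole with ordinary ends obeying the WEC and SEC. Suppose also that one of the conclusions of (B) fails. By (6), we are then in one of three cases:

* $\xi\le0$;
* $\xi>0$, with $W>0$ and $\theta<1$ at all the values taken by $|\phi|$;
* $\xi>0$ and the DEC holds, with $W>0$ and $\theta<2$ at all the values taken by $|\phi|$.

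The first two steps below concern $\xi>0$. They apply equally to $\phi$ and $-\phi$.

**1. The field cannot exceed $\phi_c$.** Suppose that $\mathcal D=\{\phi>\phi_c\}$ is not empty. It has compact closure, because the ends are ordinary. Add the two fluxes:

$$
J=2F\,DA+A\,DF+Aw\,D\phi=2F\,DA+A(w-2\xi\phi)D\phi .
$$

Both $F$ and $w-2\xi\phi$ vanish at $\phi=\phi_c$, so $J=(\phi-\phi_c)K$ with $K$ smooth.

It follows that $\int_{\mathcal D}D\cdot J=0$, however irregular $\partial\mathcal D$ may be. To see this, multiply by a cutoff function of $(\phi-\phi_c)/\eta$ and integrate by parts. The result is bounded by a constant times the volume of $\{0<\phi-\phi_c<\eta\}$, which tends to zero with $\eta$. Hence

$$
\int_{\mathcal D}A\left[(\rho+3p)+\theta(\rho-3p)\right]\sqrt h\,d^3x=0. \tag{9}
$$

The bracket can be written in either of the forms

$$
(1-\theta)(\rho+3p)+2\theta\rho=\left(1-\frac\theta2\right)(\rho+3p)+\frac{3\theta}{2}(\rho-p).
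$$

If $\theta<1$, both terms on the left are non-negative. If $\theta<2$ and the DEC holds, both terms on the right are. In either case (9) forces $\rho=p=0$ in $\mathcal D$.

Equation (8) then becomes $D\cdot(Aw\,D\phi)=0$ in $\mathcal D$, with $\phi=\phi_c$ on the boundary. By the maximum principle $\phi=\phi_c$ in $\mathcal D$, a contradiction.

**2. The field cannot reach $\phi_c$.** We now have $\zeta=\phi_c-\phi\ge0$. Suppose that $\zeta(x_0)=0$. Adding $\theta$ times (7) to (8), we find near $x_0$

$$
-A(w-2\xi\phi\theta)\Delta\zeta+O(\zeta+|D\zeta|)=2A\theta\rho\ge0 .
$$

At $x_0$ we have $w-2\xi\phi\theta=4\xi\phi_c/3>0$. So $\Delta\zeta\le C(\zeta+|D\zeta|)$ nearby, and the strong maximum principle [13] gives $\zeta=0$ in a neighbourhood of $x_0$. The zero set of $\zeta$ is thus both open and closed. This is impossible, since $\zeta>0$ far out in the ends.

**3. The field cannot keep $F$ positive.** By the preceding steps, or trivially if $\xi\le0$, we have $F>0$ everywhere. Both $F$ and $A$ are then bounded between positive constants. What remains is the standard argument of [1,6]. For the metric $\hat g=Fg$ and any null vector $\ell$, equation (3) gives

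$$
\hat R_{\mu\nu}\ell^\mu \ell^\nu=\frac{T_{\mu\nu}\ell^\mu \ell^\nu}{F}+\frac{W}{F^2}(\ell^\mu\partial_\mu\phi)^2\ge0 .
$$

Let $\mathcal S$ be a large coordinate sphere in one end. Its ingoing null normals have negative expansion in $\hat g$.

The optical metric $h/A^2$ is complete, and the inner side of $\mathcal S$ contains another end. There is therefore an infinite ray, leaving $\mathcal S$ inwards, that minimizes optical distance to $\mathcal S$ along its whole length. It lifts to a null geodesic of $\hat g$ normal to $\mathcal S$, whose affine length $\int FA^2dt$ is infinite.

By the Raychaudhuri equation this geodesic has a focal point. Its later points can then be reached from $\mathcal S$ by timelike curves [14]. These project to optically shorter paths, contradicting minimality. This proves (B).

## 3 Spherically symmetric solutions

### 3.1 The radial equations

From now on $\xi>0$. Take $ds^2=-A^2dt^2+dl^2+r^2d\omega^2$, where $d\omega^2$ is the unit sphere, and let a prime denote $d/dl$. The pressures are $p_r$ and $p_t$. Define

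$$
X=r^2(2FA'+AF'),\qquad Y=Ar^2w\,\phi',\qquad Z=Fr(rA'-Ar'). \tag{10}
$$

Then

$$
\begin{aligned}
X'&=Ar^2(\rho+p_r+2p_t-2V),\\
Y'&=Ar^2\left[\theta(\rho-p_r-2p_t+4V)+\frac{2FV_\phi}{3w}\right],\\
Z'&=Ar^2(\rho+p_t)-AF .
\end{aligned} \tag{11}
$$

The first two equations are (7) and (8). The third is (3) contracted twice with a tangential null vector. It is the identity on which Butcher's theorem rests [7]. The radial component of (3) is

$$
p_r=F\left[\frac{r'^2-1}{r^2}+\frac{2A'r'}{Ar}\right]+F'\left(\frac{A'}A+\frac{2r'}r\right)-\frac{\phi'^2}2+V .
$$

For $F\neq0$ this becomes

$$
p_r=V-\frac F{r^2}+\frac{(X-Z)^2-\frac14(X^2+3Y^2)}{FA^2r^4}. \tag{12}
$$

Where $F\ne0$ and $W>0$, equations (10) can be solved smoothly for $A'$, $r'$ and $\phi'$. If we prescribe $\rho(l)$ and $p_t(l)$, and define $p_r$ by (12), we obtain a regular first-order system for $(A,r,\phi,X,Y,Z)$.

Every solution of this system solves the full field equations. To check this, define a tensor $T_{\mu\nu}$ by (3). Its radial pressure is (12). The equations for $X$ and $Z$ were derived from (3) alone, so its values of $\rho+2p_t$ and $\rho+p_t$ are the prescribed ones. The derivation of (8) now shows that the equation for $Y$ holds with $V_\phi$ replaced by $\Box\phi-\xi R\phi$. Since $F\neq0$, comparison with (11) gives (4).

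In particular the matter is conserved:

$$
p_r'=-(\rho+p_r)\frac{A'}{A}+2(p_t-p_r)\frac{r'}{r}. \tag{13}
$$

### 3.2 Some homogeneous solutions

Let $A$ and $\phi>\phi_c$ be constant, and let $h$ have constant curvature $-1/a^2$. Equations (3) and (4) hold with a perfect fluid, provided

$$
\rho=\frac{3|F|}{a^2}-V,\qquad p=V-\frac{|F|}{a^2},\qquad V_\phi=\frac{6\xi\phi}{a^2}. \tag{14}
$$

In polar coordinates about any point,

$$
X=Y=0,\qquad Z=|F|Arr',\qquad r'=\sqrt{1+r^2/a^2}. \tag{15}
$$

For $V=0$ and $a=\infty$ this is empty flat space with a constant trans-Planckian field.

### 3.3 The vacuum mouth

We need the Barceló–Visser solution, the case $\chi=\pi/3$ of [3], in a convenient form. On the interval of $\phi>-\phi_c$ where $W>0$, define $U(\phi)$ by

$$
\frac{U_\phi}{U}=-\frac wF,\qquad U(0)=1 .
$$

The right-hand side has residue $+1$ at $\phi_c$, so $U$ continues analytically through that point with a simple zero. The ratio $U/F$ is positive, and $U$ is strictly decreasing. The residue at $-\phi_c$ is $-1$, so $U$ maps $(-\phi_c,\phi_c)$ onto $(0,\infty)$.

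For constants $m,c>0$, the solution with $V=0$ and no matter is

$$
ds^2=\Omega^2\left[-dt^2+\frac{b^4}{m^2}dN^2+b^2d\omega^2\right],
\qquad b=\frac{2m}{1-N^2},\qquad U(\phi)=cN,\qquad \Omega^2=\frac{\kappa U}{F}. \tag{16}
$$

Here $N\in(-1,1)$, as far as $cN$ lies in the range of $U$. The spatial metric in the bracket is that of Schwarzschild, continued through its minimal sphere $N=0$.

Let $l$ increase as $N$ decreases, so that $dl=-\Omega b^2dN/m$. Then

$$
-X=Y=\kappa cm,\qquad Z=\kappa cN^2b,\qquad FAr=\kappa cNb .
$$

These satisfy (11) and (12) with $\rho=p_r=p_t=0$. The fields are analytic at $N=0$, so the field equations hold there too. As $N\to1$ we approach an ordinary end, with $\phi_\infty=U^{-1}(c)$.

We keep only the part $N\ge-n$, for some $0<n<1$. We put $l=0$ at its boundary, where $\phi=\phi_0>\phi_c$ and $U(\phi_0)=-cn$. The data there are

$$
X=-\mu q,\qquad Y=\mu q,\qquad Z=nq,\qquad\text{where}\quad q=|F|Ar,\quad \mu=\frac{1-n^2}{2n}. \tag{17}
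$$

### 3.4 A shell that hides the mouth

Let $V=0$. Place at $l=0$ a thin shell with surface density $\lambda\sigma$ and surface pressure $\lambda P$, where $\lambda=|F|/r$ is evaluated at $l=0$. Integrating (11) across it gives the junction conditions (compare [15]):

$$
[X]=q(\sigma+2P),\qquad [Y]=q\theta(\sigma-2P),\qquad [Z]=q(\sigma+P), \tag{18}
$$

with $\theta=\theta(\phi_0)$. We ask for flat space and a constant field beyond the shell. By (15) this means $X=Y=0$ and $Z=q$, that is,

$$
\sigma+2P=\mu,\qquad \theta(2P-\sigma)=\mu,\qquad \sigma+P=1-n. \tag{19}
$$

The first two equations are linear in $\sigma$ and $P$, with non-zero determinant. Once they are solved, the third reads $(1+n)(3\theta-1)=8n\theta$, which has a simple root in $n$. So (19) has the non-degenerate solution

$$
n=\frac{3\theta-1}{5\theta+1},\qquad \sigma=\mu\,\frac{\theta-1}{2\theta},\qquad P=\mu\,\frac{\theta+1}{4\theta}. \tag{20}
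$$

For any $\phi_0>\phi_c$ with $W(\phi_0)>0$ we have $0<n<1$. Choosing $c=-U(\phi_0)/n>0$ then supplies the required mouth.

The pressure $P$ is always positive. The density $\sigma$ is positive precisely when $\theta>1$, which is the condition found to be necessary in section 2.3. Finally, $P<\sigma$ precisely when $\theta>3$.

### 3.5 Smoothing the shell

We now replace the shell by a smooth layer, without disturbing the exact solution on either side. Fix $m$, and fix $\phi_0$ with $\theta(\phi_0)>1$.

Let $\delta(s)$ be a smooth function of unit integral, positive on $(0,1)$ and zero elsewhere. Take it to be symmetric about $s=1/2$ and non-decreasing on $[0,1/2]$. Write $\delta_\epsilon(l)=\epsilon^{-1}\delta(l/\epsilon)$. We solve the system of section 3.1 from the data (17), with

$$
\rho=\lambda\sigma\,\delta_\epsilon(l),\qquad p_t=\lambda P\,\delta_\epsilon(l).
$$

The parameters are $(n,\sigma,P)$, and $c=-U(\phi_0)/n$ varies with $n$.

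In the variable $s=l/\epsilon$ the system depends smoothly on these parameters and on $\epsilon$, including at $\epsilon=0$. At $\epsilon=0$ the functions $A,r,\phi$ are constant in $s$, while $X,Y,Z$ change by the amounts (18). The three conditions

$$
X=Y=0,\qquad Z=|F|Ar\qquad\text{at } s=1
$$

therefore reduce to (19). By the implicit function theorem they can be met for all small $\epsilon>0$, with parameters differing from (20) by $O(\epsilon)$.

The resulting solution is smooth. By uniqueness for ordinary differential equations, it is exactly (16) for $l\le0$, and exactly flat with constant $\phi$ for $l\ge\epsilon$.

It remains to control $p_r$, also near the edges of the layer where $\rho$ tends to zero. We have $p_r(0)=p_r(\epsilon)=0$, and $A'/A$ and $r'/r$ are bounded uniformly in $\epsilon$. Apply Gronwall's inequality to (13), starting from whichever edge is nearer. Since $\rho$ is monotone on each half of the layer,

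$$
|p_r(l)|\le C\min\left\{\int_0^l\rho\,dl',\ \int_l^\epsilon\rho\,dl'\right\}\le C\epsilon\,\rho(l). \tag{21}
$$

We also have $\rho\geq0$ and $p_t=(P/\sigma)\rho\ge0$. For small $\epsilon$ the WEC and SEC thus hold at every point. If $\theta(\phi_0)>3$, so does the DEC.

## 4 Traversable wormholes with ordinary ends

### 4.1 Massless field with $0<\xi<3/16$

Choose any $\phi_0>\phi_*$ with $W(\phi_0)>0$, and take the solution of section 3.5. Its part $l\ge\epsilon$ is the exterior of a Euclidean ball of radius $r(\epsilon)$, with constant $A$ and $\phi$.

Now take a flat three-torus with these same constant values of $A$ and $\phi$. Make it large enough to contain $k$ disjoint closed balls of radius $r(\epsilon)$. Remove the interior of each ball, and attach in its place a copy of the part $l\le\epsilon$.

Near each junction the fields coincide with those of the smooth spherical solution. We have therefore obtained a smooth static solution of (3) and (4) on a torus with $k$ punctures. Each puncture is an ordinary end. The matter lies in $k$ spherical layers, and the region $F<0$ is spatially bounded.

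The metric $h$ is complete, and $A$ lies between positive constants. Hence the spacetime is globally hyperbolic and has no horizons. It is also geodesically complete, because conservation of $A^2\dot t$ bounds the spatial speed of any geodesic. Any smooth spatial path lifts to a timelike curve, so one can travel from any end to any other.

We have $\sup|\phi|=\phi_0+O(\epsilon)$, and this can be as close to $\phi_*$ as we please. If $\xi<27/160$ we may instead choose $\theta(\phi_0)>3$, and obtain the DEC. This proves (A).

There is no conflict with Butcher's theorem. By the last equation of (11), the null energy condition makes $Z$ increase strictly wherever $F<0$. But $Z$ vanishes with $F$, so a spherically symmetric geometry that has entered the region $F<0$ can never leave it. In our solutions each mouth has its own radial coordinate, and that coordinate ceases to exist in the torus before the next mouth is reached.

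For conformal coupling the mouth and the thin shell are elementary:

$$
U=\frac{\phi_c-\phi}{\phi_c+\phi},\qquad \theta=\frac{\phi}{3\phi_c},\qquad
\Omega=\frac{1+cN}{2},\qquad \phi=\phi_c\,\frac{1-cN}{1+cN}.
$$

For example, $\phi_0=15\phi_c$ gives

$$
n=\tfrac7{13},\qquad c=\tfrac{13}{8},\qquad \sigma=\tfrac{24}{91},\qquad P=\tfrac{18}{91},\qquad \phi_\infty=-\tfrac5{21}\phi_c .
$$

### 4.2 Self-interacting field with any $\xi>0$

When $\theta<1$, the matter cannot cancel the scalar charge unaided. We now let a step in the potential remove most of the charge first, and we replace the torus by a closed hyperbolic space.

Fix $\phi_\infty$ and $m$. Take (16) with $c=U(\phi_\infty)$, cut at a small value of $n$ to be chosen below. Let $\Theta(s)=\int_0^s\delta$. For $l\ge0$ prescribe

$$
\begin{aligned}
f&=\nu\,\delta_\epsilon(l)+f_h\,\Theta(l/\epsilon),\\
\rho&=\lambda\sigma\,\delta_\epsilon(l-\epsilon)+\rho_h\,\Theta(l/\epsilon-1),\\
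p_t&=\tfrac34\lambda\sigma\,\delta_\epsilon(l-\epsilon)+p_h\,\Theta(l/\epsilon-1).
\end{aligned} \tag{22}
$$

In (11) we replace $V_\phi$ by $f(l)$. We treat $V$ as one more unknown, with $V'=f\phi'$ and $V=0$ at $l=0$. The parameters are $(\sigma,\nu,\rho_h,p_h,f_h)$.

At $l=2\epsilon$ we impose five conditions. The first two are $X=Y=0$. The other three say that $\rho_h$, $p_h$ and $f_h$ equal the three right-hand sides in (14), where $a$ is defined by $r'=\sqrt{1+r^2/a^2}$ at that point.

**1. The limit $\epsilon=0$.** Use $s=l/\epsilon$ as before. On $0\le s\le1$ only $Y$ and $V$ change. The total change in $Y$ is $2Ar^2F\nu/(3w)$, and

$$
\frac{dV}{dY}=\frac{3Y}{2FA^2r^4}.
$$

On $1\le s\le2$, $V$ is constant and the changes are (18) with $P=3\sigma/4$.

The condition $X=0$ gives $\sigma=2\mu/5$. The condition $Y=0$ then requires $Y=\theta\mu q/5$ at $s=1$. This fixes $\nu$, which is positive when $\theta<5$. At $s=2$ we find

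$$
r'=n+\frac{7\mu}{10},\qquad V=\frac34\mu^2\left(1-\frac{\theta^2}{25}\right)\frac{|F|}{r^2}.
$$

As $n\to0$ we have $\mu\to\infty$, $\phi_0\to\phi_c$ and $\theta\to1/3$. In units of $\mu^2|F|/r^2$, it follows that

$$
\frac{|F|}{a^2}\to\frac{49}{100},\qquad V\to\frac{56}{75},\qquad \rho_h\to\frac{217}{300},\qquad p_h\to\frac{77}{300}.
$$

We now fix $n$ so small that $r'>1$, $\theta<5$ and $0<p_h<\frac25\rho_h$. By (14), $f_h>0$.

**2. Small $\epsilon>0$.** At $\epsilon=0$ the final data do not depend on $\rho_h$, $p_h$ or $f_h$. The final $X$ depends only on $\sigma$, with non-zero slope, and the final $Y$ has non-zero slope in $\nu$. The Jacobian of the five conditions is therefore triangular and invertible. They can be met for all small $\epsilon>0$, and the solution is then exactly (14)–(15) for $l\ge2\epsilon$.

**3. The potential.** We must check that $V$ is a smooth function of $\phi$. At $\epsilon=0$, $Y$ is positive on $0\le s<2$. For small $\epsilon$ this gives $\phi'>0$ on $0\le l\le3\epsilon/2$.

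It also gives $\phi(l)>\phi(\epsilon)$ on $3\epsilon/2\leq l\le2\epsilon$. Indeed, $[\phi(l)-\phi(\epsilon)]/\epsilon$ converges uniformly there to a positive function of $s$.

Define $V(\phi)$ to be zero on $[0,\phi_0]$. On $[\phi_0,\phi(\epsilon)]$ define it parametrically, by $l\mapsto(\phi(l),V(l))$. Beyond $\phi(\epsilon)$ continue it linearly with slope $f_h$. Finally, extend it to an even function.

This potential is smooth, because $f$ vanishes to infinite order at $l=0$ and $f-f_h$ does so at $l=\epsilon$. It is non-negative because $f\geq0$. Along the solution it satisfies $V(\phi(l))=V(l)$ and $V_\phi(\phi(l))=f(l)$. By section 3.1, the field equations hold.

**4. The energy conditions.** On $[0,\epsilon]$ we have $\rho=p_t=0$, and (13) gives $p_r=0$. On $[\epsilon,2\epsilon]$ we have $0\le p_t\le\frac34\rho$.

On $[\epsilon,3\epsilon/2]$ the density is non-decreasing, so $|p_r|\le C\epsilon\rho$ as in (21).

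On $[3\epsilon/2,2\epsilon]$ we have $\Theta\ge\frac12$. Hence $p_h\le\frac45\rho$, and $\rho(l')\le2\rho(l)$ for $l'\ge l$. Integrating (13) backwards from $p_r(2\epsilon)=p_h$ gives $|p_r-p_h|\le C\epsilon\rho$.

Throughout the layer, therefore,

$$
-C\epsilon\rho\le p_r\le\left(\tfrac45+C\epsilon\right)\rho .
$$

All the energy conditions hold there for small $\epsilon$. They also hold in the homogeneous region, where $0<p_h<\frac25\rho_h$.

**5. Gluing.** Closed hyperbolic three-manifolds exist, and their fundamental groups are residually finite [16]. They therefore have finite covers of arbitrarily large injectivity radius. Choose one with curvature $-1/a^2$ that contains $k$ disjoint embedded balls of radius $r(2\epsilon)$ in the areal coordinate. Fill it with the solution (14), and attach $k$ mouths as in section 4.1. This proves (C).

## 5 Summary and discussion

We have found smooth, static, geodesically complete traversable wormholes with non-exotic matter and a positive Newton constant in every asymptotic region. For a massless field, with matter obeying the WEC and SEC, the cases are as follows.

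**i)** $\xi\le0$: There are no such wormholes.

**ii)** $0<\xi<27/160$: They exist with any number of ends, and the DEC can be satisfied too. Conformal coupling lies in this range.

**iii)** $27/160\le\xi<6/35$: They exist. We have not decided whether the DEC can be satisfied in this narrow interval, which runs from $0.16875$ to about $0.17143$.

**iv)** $6/35\le\xi<3/16$: They exist, but they necessarily violate the DEC.

**v)** $\xi\ge3/16$: There are none, whatever their spatial symmetry or topology.

Whenever they exist, the infimum of $\sup|\phi|$ over all of them is exactly $\phi_*$. For conformal coupling this is $3\phi_c$. With a suitable potential, wormholes obeying all the energy conditions exist for every $\xi>0$.

Weak-field tests in an asymptotic region constrain the Brans–Dicke parameter $\omega_{\rm BD}=F/(4\xi^2\phi_\infty^2)$, which must be large [3]. The conformal example of section 4.1 has $\omega_{\rm BD}\approx25$ and fails these tests. In (C), however, we may simply take $\phi_\infty=0$.

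The massless family also has members that pass. For $\xi\le1/6$ put $\beta=\sqrt{(1-6\xi)/6\xi}$. Differentiation verifies that

$$
U=\frac{1-3\theta}{1+3\theta}\,e^{-2\beta\arctan(3\beta\theta)},
\qquad\text{so that, by (20),}\qquad
c=\frac{5\theta+1}{3\theta+1}\,e^{-2\beta\arctan(3\beta\theta)} .
$$

For each value $\theta>3$ at the shell there is thus exactly one $\xi\in(0,1/6)$ with $c=1$, that is, with $\phi_\infty=0$. The corresponding smooth wormhole obeys all the energy conditions and has $\phi_\infty=O(\epsilon)$.

Some limitations should be stated. As in [7], the additional matter is described by its stress-energy tensor, and we have not derived it from a microscopic model. The potential in (C) is constructed for the purpose. The mouths open onto different asymptotic regions, and we have not constructed a handle with two separate mouths in the same region.

Most importantly, the region $F<0$ has been confined but not removed, and by (B) it cannot be removed in the massless theory. It lies outside the range in which (1) is normally trusted as an effective field theory [17]. The surfaces $F=0$ are also known to cause instabilities in the original wormholes [18]. We have not studied the stability of the present solutions, and they may well share that problem. What the results establish is that a positive Newton constant at every end, together with the energy conditions on all other matter, does not suffice to exclude static wormholes supported by a classical scalar field.

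## References

[1] J. L. Friedman, K. Schleich and D. M. Witt, Phys. Rev. Lett. **71** (1993) 1486.

[2] C. Barceló and M. Visser, Phys. Lett. B **466** (1999) 127.

[3] C. Barceló and M. Visser, "Scalar fields, energy conditions, and traversable wormholes", Class. Quantum Grav. **17** (2000) 3843, gr-qc/0003025.

[4] K. A. Bronnikov, Acta Phys. Polon. B **4** (1973) 251.

[5] P. Vidal, "Traversable wormholes supported by conformally coupled scalar fields in $D\ge4$: geometry, geodesics, and quasinormal modes", arXiv:2609.38217.

[6] K. A. Bronnikov and A. A. Starobinsky, JETP Lett. **85** (2007) 1, gr-qc/0612032.

[7] L. M. Butcher, "Traversable wormholes and classical scalar fields", Phys. Rev. D **91** (2015) 124031, arXiv:1503.04145.

[8] S. D. Forghani, S. H. Mazharimousavi and M. Halilsoy, "Thin-shell wormhole satisfying energy conditions", arXiv:1912.04275.

[9] E. F. Eiroa, G. Figueroa-Aguirre and V. Karanasou, "Stability of spherical thin-shell wormholes in scalar-tensor theories", arXiv:2511.08527.

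[10] A. Einstein and E. G. Straus, Rev. Mod. Phys. **17** (1945) 120.

[11] M. Visser, Phys. Rev. D **39** (1989) 3182.

[12] T. Damour and G. Esposito-Farèse, Class. Quantum Grav. **9** (1992) 2093.

[13] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 1983), chapter 3.

[14] S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time* (Cambridge, 1973), sections 4.4–4.5.

[15] L. Avilés, H. Maeda and C. Martínez, Class. Quantum Grav. **37** (2020) 075022.

[16] J. G. Ratcliffe, *Foundations of Hyperbolic Manifolds* (Springer, 2006).

[17] J. R. Fliss, B. Freivogel, E.-A. Kontou and D. Pardo Santos, "Non-minimal coupling, negative null energy, and effective field theory", arXiv:2309.10848.

[18] K. A. Bronnikov and S. Grinyok, Grav. Cosmol. **7** (2001) 297.
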